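\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ran}{\mathrm{ran}\,}
\newcommand{\clran}{\overline{\mathrm{ran}}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\NN}{{\mathbb N}_0}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Outer factorizations and the corner of a Schur complement]
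{Outer Factorizations in Several Variables and the Corner of a Schur Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a positive semidefinite trigonometric polynomial in $d$
variables with operator coefficients has an outer factor if and only if the
corner entry of one finitely supported Schur complement of its Toeplitz
operator equals the Schur complement at the origin. The support cannot be
reduced. When equality holds approximately, an approximate factorization is
obtained, with an error bound of sharp order. The notions of outerness
discussed by Dritschel and Woerdeman are also compared, answering their
questions.
\end{abstract}

\maketitle

\section{Introduction}

Rosenblum's form of the Fej\'er-Riesz theorem \cite{Ros} asserts that an
operator valued trigonometric polynomial $Q$ which is positive semidefinite
on the unit circle $\TT$ equals $P^*P$ there, where $P$ is an analytic
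polynomial of the same degree. Moreover, $P$ can be taken to be {\it outer}:
multiplication by $P$ has dense range in the Hardy space $H^2_\cM$ for some
subspace $\cM$ of the coefficient space. This definition makes equally good
sense on the polydisk $\DD^d$, and it is the one we use throughout. For
$d\ge2$ an outer factor need not exist, and the problem is to decide when it
does.

Several answers are known under additional hypotheses. Geronimo and Woerdeman
settled the strictly positive case in two variables, for scalars in \cite{GW}
and for operators in \cite{GW2}, in terms of the Fourier coefficients of
$Q^{-1}$. Knese \cite{Kn} extended the scalar result to certain $Q$ with
zeros, and other stability requirements in two variables are treated in
\cite{GI}. In prediction theory, scalar outer factorization on the bidisk is
characterized by commutation relations between projections onto infinite
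dimensional spaces (see \cite{Sol}, \cite{Ch}). If sums of squares of
unrestricted degree are allowed, then strict positivity suffices \cite{Dr},
as does semidefiniteness for matrices in two variables \cite{DKMV}.

The closest work to ours is that of Dritschel and Woerdeman \cite{DW}, which
allows any $d$, operator coefficients, and semidefinite $Q$. Suppose that $Q$
has degree at most $n=(n_1,\ldots,n_d)$, put $K=\prod_i\{0,\ldots,n_i\}$, and
let $S(\Lambda)$ be the Schur complement of the Toeplitz operator $T_Q$
supported on $\Lambda$. Their main theorem \cite[Theorem 4.1]{DW} says that
\begin{equation}\label{dwcond}
  \sum_{k,l\in K}\,[S(K)-S(K\setminus\{n\})]_{k,l}\,z^{k-l}=Q(z),
  \qquad z\in\TT^d,
\end{equation}
if and only if $Q$ has a factor of degree at most $n$ satisfying two range
inclusions. These inclusions stand in for outerness, and their relation to it
was left open. We will see that \eqref{dwcond} can hold when $Q$ has no outer
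factor.

Our main result, Theorem \ref{main}, is that $Q$ has an outer factor if and
only if
\begin{equation}\label{corner}
  [S(K)]_{n,n}=S(0).
\end{equation}
Nothing is assumed beyond $Q\ge0$. Whereas \eqref{dwcond} consists of one
equation for each coefficient of $Q$, condition \eqref{corner} is a single
equation on the coefficient space. The inequality $\le$ always holds, so for
matrices it is an equality of two traces. The point of the proof is that once
this one entry is inherited from $S(0)$, all of the inheritance structure
found in \cite{DW} for one variable is forced. The argument is stable under
perturbation, so the gap in \eqref{corner} controls the distance from $Q$ to a
single square. (A different approach to approximation by a single square is
taken in \cite{HW}.)

Section 2 contains the facts about Schur complements that we need. In
Section 3 we prove the main theorem and determine which sets can replace $K$.
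Section 4 gives the quantitative version. In Section 5 we compare the notions
of outerness from \cite{DW}, show that the two variable conditions given there
are necessary as well as sufficient, and show that the zero pattern they
contain is not sufficient by itself.

\section{Auxiliary results on Schur complements of Toeplitz operators}

We order $\NN^d$ coordinatewise, write $e_1,\ldots,e_d$ for the unit
multi-indices, and put $K_m=\{k\in\NN^d:k\le m\}$. The complement of $\Lambda$
in $\NN^d$ is $\Lambda^c$, and $\Lambda$ is a {\it lower set} if
$K_m\subseteq\Lambda$ for all $m\in\Lambda$. For a Hilbert space $\cH$, let
$H^2_\cH$ be the $\cH$-valued Hardy space on $\DD^d$, and $\Pi_\Lambda$ the
projection onto the functions with Taylor coefficients supported in $\Lambda$.
For a bounded analytic operator function $F$, multiplication by $F$ is denoted
by $T_F$.

Let $T_Q=(Q_{k-l})_{k,l\in\NN^d}$ be a bounded positive semidefinite Toeplitz
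operator on $H^2_\cH$. For now $Q$ need not be a polynomial. The Schur
complement $S(\Lambda)$ is given by
\begin{equation}\label{schur}
  \langle S(\Lambda)f,f\rangle
  =\inf\{\langle T_Q(f+g),f+g\rangle: g\in\ran\Pi_{\Lambda^c}\}.
\end{equation}
We regard it either as an operator on $H^2_\cH$ or as a matrix indexed by
$\Lambda$. We write $S(0)=S(\{0\})$, and denote the corner entries by
\[
  C_m=[S(K_m)]_{m,m}.
\]
In particular $C_0=S(0)$.

We use a construction going back to Lowdenslager \cite{Low}, on which
\cite{Ros} is also based. Let $\cX$ be the Hilbert space obtained from
$H^2_\cH$ with the form $\langle T_Qf,g\rangle$ by factoring out null vectors
and completing, and let $[f]$ be the class of $f$. Then $V_i[f]=[z_if]$
defines commuting isometries on $\cX$. Put
\[
  \cK_m=\{[z^kh]:k\not\le m,\ h\in\cH\}^\perp
  =\bigcap_{i=1}^d\ker V_i^{*(m_i+1)},\qquad \cW=\cK_0,
\]
and let $E_m$ be the projection onto $\cK_m$. By \eqref{schur},
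\begin{equation}\label{proj}
  \langle S(K_m)f,f\rangle=\|E_m[f]\|^2 .
\end{equation}
Define $F_k:\cH\to\cW$ by
\begin{equation}\label{Fk}
  F_kh=E_0V^{*k}[h],\qquad k\in\NN^d,
\end{equation}
and put $F_k=0$ for all other $k\in{\mathbb Z}^d$. Since $E_0[f]=F_0f(0)$, the
operator $F_0$ has dense range and $F_0^*F_0=S(0)$. Thus
$F_0h\mapsto S(0)^{1/2}h$ identifies $\cW$ with a subspace of $\cH$.

\begin{lemma}\label{mono}
  For $h\in\cH$,
  \begin{equation}\label{gap}
    \langle(C_0-C_m)h,h\rangle=\|(I-E_m)V^mF_0h\|^2 .
  \end{equation}
  Furthermore, for $k\le m$ and $w\in\cW$,
  \begin{equation}\label{monoeq}
    \|(I-E_k)V^kw\|\le\|(I-E_m)V^mw\| .
  \end{equation}
  Consequently $C_m\le C_k\le C_0$, and $C_m=C_0$ if and only if
  $V^m\cW\subseteq\cK_m$.
\end{lemma}

\begin{proof}
  If $l\not\le k$, then $l+m-k\not\le m$. Hence
  $V^{m-k}\cK_k^\perp\subseteq\cK_m^\perp$. As
  $\langle V^kw,y\rangle=\langle V^mw,V^{m-k}y\rangle$, taking the supremum
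  over unit vectors $y\in\cK_k^\perp$ gives \eqref{monoeq}. Since
  $[h]-F_0h\in\cK_0^\perp$, the same inclusion shows that
  $E_mV^m[h]=E_mV^mF_0h$. So $\langle C_mh,h\rangle=\|E_mV^mF_0h\|^2$ by
  \eqref{proj}, while $\langle C_0h,h\rangle=\|V^mF_0h\|^2$. This proves
  \eqref{gap}.
\end{proof}

\begin{lemma}\label{span}
  If $x\in\cK_m$ is orthogonal to $V^k\cW$ for all $k\in K_m$, then $x=0$.
\end{lemma}

\begin{proof}
  We have $V^{*k}x=0$ for $k\notin K_m$. So if $x\ne0$, there is a maximal $k$
  with $V^{*k}x\neq0$, and $k\in K_m$. By maximality $V^{*k}x\in\cW$. But
  $V^{*k}x\perp\cW$ by hypothesis, a contradiction.
\end{proof}

In one variable the Schur complements of $T_Q$ always have a Toeplitz Cholesky
factor \cite[Corollary 3.2]{DW}. In several variables this is decided by the
corner entry.

\begin{proposition}\label{inherit}
  We have $C_m=C_0$ if and only if
  \begin{equation}\label{box}
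    \cK_m=\bigoplus_{k\in K_m}V^k\cW .
  \end{equation}
  In this case
  \begin{equation}\label{chol}
    [S(K_m)]_{k,l}=\sum_{j\in K_m}F_{j-k}^*F_{j-l},\qquad k,l\in K_m .
  \end{equation}
\end{proposition}

\begin{proof}
  By Lemma \ref{mono}, \eqref{box} implies $C_m=C_0$. Conversely, if
  $C_m=C_0$, that lemma gives $V^k\cW\subseteq\cK_k\subseteq\cK_m$ for
  $k\le m$. Given distinct $k,l\in K_m$, we may assume that $l\not\le k$, and
  then $V^l\cW\subseteq\cK_k^\perp$. So the spaces in \eqref{box} are
  orthogonal, and they span $\cK_m$ by Lemma \ref{span}. The projection of
  $[z^lh]$ onto $V^j\cW$ is $V^jF_{j-l}h$. This follows from \eqref{Fk} when
  $l\le j$, and from $V^j\cW\subseteq\cK_j$ otherwise. Now \eqref{proj} gives
  \eqref{chol}.
\end{proof}

We say that $Q$ has {\it degree at most $n$} if $Q_k=0$ for
$k\notin K_n-K_n$. In this case
\begin{equation}\label{band}
  [z^kh]\in\cK_{k+n},\qquad k\in\NN^d,\ h\in\cH,
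\end{equation}
and in particular $F_k=0$ for $k\notin K_n$.

\begin{lemma}\label{prop}
  Suppose that $Q$ has degree at most $n$. If $C_m=C_0$ and $m_i\ge n_i$, then
  $C_{m+e_i}=C_0$.
\end{lemma}

\begin{proof}
  Let $w\in\cW$ and $k\not\le m+e_i$. We must show that
  $V^{m+e_i}w\perp[z^kh]$. If $k_i\ge1$, this follows by applying $V_i$ to
  $V^mw\perp[z^{k-e_i}h]$. If $k_i=0$, then by \eqref{band} the vector
  $[z^kh]$ is orthogonal to $V_i^{n_i+1}\cX$, which contains $V^{m+e_i}w$.
\end{proof}

\section{Multivariate outer factorization}

We begin with arbitrary bounded symbols. The equivalence of (i) and (ii) below
is the familiar link between outer functions and Wold decompositions (compare
\cite{Sl}, \cite{Sol}, \cite{Ch}).

\begin{proposition}\label{bounded}
  For a bounded Toeplitz operator $T_Q\ge0$ the following are equivalent:
  \begin{enumerate}[(i)]
  \item $T_Q=T_G^*T_G$ for some bounded outer function $G$;
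  \item $\cX=\bigoplus_{k\in\NN^d}V^k\cW$;
  \item $C_m=C_0$ for all $m$, and $S(K_m)\to T_Q$ weakly as
    $\min_i m_i\to\infty$.
  \end{enumerate}
  In this case the outer factors are the functions $U\sum_kF_kz^k$, where $U$
  is a constant isometry defined on $\cW$.
\end{proposition}

\begin{proof}
  Suppose (i) holds, with $\clran T_G=H^2_\cM$. Then $[f]\mapsto Gf$ extends
  to a unitary from $\cX$ onto $H^2_\cM$ which carries $V_i$ to multiplication
  by $z_i$. It restricts to a unitary $U:\cW\to\cM$. This gives (ii), and
  $G_k=UF_k$ by \eqref{Fk}.

  If (ii) holds, then $\Phi x=\sum_kz^kE_0V^{*k}x$ is a unitary from $\cX$
  onto $H^2_\cW$ with $\Phi V_i=z_i\Phi$. The map $f\mapsto\Phi[f]$ is
  bounded, has dense range and intertwines the shifts. It is therefore $T_F$
  for the outer function $F=\sum_kF_kz^k$, and $T_F^*T_F=T_Q$.

  By \eqref{proj}, the convergence in (iii) says that $\bigcup_m\cK_m$ is
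  dense in $\cX$. So (ii) and (iii) are equivalent by Proposition
  \ref{inherit}.
\end{proof}

For a polynomial, one of the identities in (iii) implies all the others, and
the convergence is automatic. This is our main result.

\begin{theorem}\label{main}
  Let $K=\prod_{i=1}^d\{0,\ldots,n_i\}$, and let
  $Q(z)=\sum_{k\in K-K}Q_kz^k$, with $Q_k$ bounded operators on $\cH$, be
  positive semidefinite on $\TT^d$. Then $[S(K)]_{n,n}\le S(0)$, and the
  following are equivalent:
  \begin{enumerate}[(i)]
  \item $T_Q=T_G^*T_G$ for some bounded outer function $G$;
  \item $Q=P^*P$ on $\TT^d$ for an outer polynomial
    $P(z)=\sum_{k\in K}P_kz^k$ with $P_k:\cH\to\cH$;
  \item for every $m\in K$, the principal submatrix of $S(K)$ indexed by
    $(n-m)+K_m$ is $S(K_m)$;
  \item $[S(K)]_{n,n}=S(0)$.
  \end{enumerate}
  The outer factor is unique up to a constant isometry on the left, and one
  choice is determined by
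  \begin{equation}\label{formula}
    P_0=S(0)^{1/2},\qquad P_0P_k=[S(K)]_{n,n-k},\qquad
    \ran P_k\subseteq\clran P_0 .
  \end{equation}
\end{theorem}

\begin{proof}
  The inequality is in Lemma \ref{mono}. Clearly (ii) implies (i). If (i)
  holds, then by Proposition \ref{bounded} we have \eqref{chol} for all $m$,
  and this gives (iii). Condition (iv) is the case $m=0$ of (iii).

  Assume (iv). Repeated use of Lemma \ref{prop} gives $C_m=C_0$ for $m\ge n$,
  and hence for all $m$ by Lemma \ref{mono}. By \eqref{band}, $\bigcup_m\cK_m$
  is dense in $\cX$. So Proposition \ref{bounded} shows that $\sum_kF_kz^k$ is
  an outer factor, and we have seen that $F_k=0$ for $k\notin K$. Identifying
  $\cW$ with $\clran S(0)^{1/2}$, we obtain (ii). The last row of \eqref{chol}
  with $m=n$ gives \eqref{formula}.
\end{proof}

When $d=1$ we always have $V^n\cW\perp V^{n+1}\cX$, so (iv) holds and we
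recover Rosenblum's theorem.

Call $Q$ {\it strictly positive} if $Q\ge cI$ on $\TT^d$ for some $c>0$. Then
$\cX$ is $H^2_\cH$ with an equivalent norm. For an outer polynomial factor $P$
of such a $Q$, the operator $T_P:H^2_\cH\to H^2_\cM$ is invertible, and its
inverse is again a multiplication operator. Thus $P(z):\cH\to\cM$ is
invertible on the closed polydisk, and Theorem \ref{main} is a criterion for
stable factorization.

Next we determine when a smaller Schur complement would do.

\begin{theorem}\label{window}
  Let $d\ge2$, let $n_i\ge1$ for all $i$, and let $m\in\NN^d$.
  \begin{enumerate}[(i)]
  \item The equality $C_m=C_0$ implies the existence of an outer factor for
    all positive semidefinite $Q$ of degree at most $n$ if and only if
    $m\ge n$.
  \item It does so for all strictly positive $Q$ of degree at most $n$ if and
    only if $m_i\ge n_i$ for all but at most one $i$.
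  \end{enumerate}
\end{theorem}

\begin{proof}
  Sufficiency in (i) follows from Lemma \ref{mono} and Theorem \ref{main}. For
  necessity we may suppose that $m_1<n_1$. Let
  \begin{equation}\label{row}
    Q=P^*P,\qquad P(z)=\begin{pmatrix}z_1^{n_1}&1-2z_2\end{pmatrix}.
  \end{equation}
  Let $b=(1-2z_2)/(2-z_2)$, a Blaschke factor, and let $H'$ be the scalar
  Hardy space in $z_2,\ldots,z_d$. The map $[f]\mapsto Pf$ identifies $\cX$
  with
  \[
    \cN=\Bigl(\bigoplus_{j<n_1}z_1^jbH'\Bigr)\oplus z_1^{n_1}H^2 .
  \]
  This decomposition shows that $z^kb\perp z_i^{k_i+1}\cN$ for all $i$
  whenever $k_1<n_1$. In particular $b\in\cW$ and $z^mb\in\cK_m$. Also
  $z_1^{n_1}=z_1^{n_1}(1-2z_2)+2z_2z_1^{n_1}\in z_1\cN+z_2\cN$, so $F_0$ has
  rank one and $\cW={\mathbb C}b$. Hence $C_m=C_0$. But the shifts of $\cW$
  span $bH^2\ne\cN$, so there is no outer factor by Proposition \ref{bounded}.

  For sufficiency in (ii), suppose that $m_i\ge n_i$ for $i<d$. By Lemmas
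  \ref{mono} and \ref{prop}, $C_l=C_0$ whenever $l_d=0$. Here $\cK_l^\perp$
  consists of the functions whose coefficients vanish on $K_l$. The
  intersection of these spaces over all $l$ with $l_d=0$ is $V_d\cX$. Hence
  \eqref{box} gives $\ker V_d^*=\bigoplus_{k_d=0}V^k\cW$. Since
  $\bigcap_jV_d^j\cX=\{0\}$, the Wold decomposition of $V_d$ yields (ii) of
  Proposition \ref{bounded}.

  Finally, suppose that $m_1<n_1$ and $m_2<n_2$, and take
  $Q=3+2\re(z_1^{n_1}\bar z_2^{n_2})$. Then $T_Q1=3$ and $T_Qz^m=3z^m$, so
  $C_m=C_0=3$. On the other hand $T_Qz^n$ has a nonzero coefficient outside
  $K$, so $C_n<3$.
\end{proof}

\section{Approximate factorization}

In this section $Q\ge0$ has degree at most $n$, and $N$ is the number of
elements of $K=K_n$. Let $\eps=\eps(Q)$ be the least nonnegative number with
\[
  S(0)-[S(K)]_{n,n}\le\eps^2S(0).
\]
By \eqref{gap}, $\eps$ is the norm of $(I-E_n)V^n$ on $\cW$. The polynomial
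$F(z)=\sum_{k\in K}F_kz^k$ is defined whether or not $\eps=0$, and it is
scalar valued if $Q$ is.

\begin{theorem}\label{approx}
  If $\sqrt N\,\eps\le1/4$, then every Fourier coefficient of $Q-F^*F$ has
  norm at most $6\sqrt N\,\eps\,\|Q_0\|$.
\end{theorem}

\begin{proof}
  Put $t=\sqrt N\eps$, and define $A:\cW^K\to\cX$ by
  $A(w_k)=\sum_{k\in K}V^kw_k$. Given a unit vector $(w_k)$, let $y_k$ be the
  sum of the $V^lw_l$ over those $l$ which follow $k$ lexicographically. Then
  $y_k\in\cK_k^\perp$ and $\|y_k\|\le\|A\|$. By \eqref{monoeq},
  \[
    \bigl|\,\|A(w_k)\|^2-1\bigr|
    \le2\sum_{k\in K}|\langle V^kw_k,y_k\rangle|\le2t\|A\| .
  \]
  As $t\le1/4$, it follows that $\|A\|\le4/3$ and $\|A^*A-I\|\le8t/3$. From
  \eqref{monoeq} and $\cK_k\subseteq\cK_n$ we also get $\|(I-E_n)A\|\le t$. So
  $B=E_nA:\cW^K\to\cK_n$ satisfies
  \[
    \|B^*B-I\|\le 8t/3+t^2\le3t<1 .
  \]
  Thus $B$ is bounded below, and by Lemma \ref{span} it has dense range. Hence
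  $B$ is invertible, $BB^*$ is unitarily equivalent to $B^*B$, and
  $\|BB^*-I\|\le3t$.

  Let $h,h'\in\cH$. We have $[h]\in\cK_n$ and $B^*[h]=A^*[h]=(F_kh)_{k\in K}$.
  Therefore
  \begin{equation}\label{expand}
    \Bigl\|[h]-\sum_{k\in K}V^kF_kh\Bigr\|
    \le\|[h]-BB^*[h]\|+\|(I-E_n)AA^*[h]\|\le\tfrac{13}3\,t\,\|[h]\| .
  \end{equation}
  For $j\in K-K$ we substitute this expansion into
  $\langle Q_jh,h'\rangle=\langle V^n[h],[z^{n+j}h']\rangle$. This produces
  the terms
  \[
    a_k=\langle V^{n+k}F_kh,[z^{n+j}h']\rangle,\qquad k\in K.
  \]
  If $j\le k$, then $a_k=\langle F_{k-j}^*F_kh,h'\rangle$, and these terms add
  up to $\langle(F^*F)_jh,h'\rangle$. If $n+j-k$ has a negative coordinate,
  then $a_k=0$ by \eqref{band}. In the remaining case $n+j-k\in K^c$, and
  cancelling $V^k$ gives $|a_k|\le\eps\|F_kh\|\,\|[h']\|$. Since
  $\sum_k\|F_kh\|\le\frac43\sqrt N\|[h]\|$, we conclude that
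  \[
    |\langle(Q-F^*F)_jh,h'\rangle|
    \le\bigl(\tfrac{13}3+\tfrac43\bigr)t\,\|[h]\|\,\|[h']\|
    \le6t\,\|Q_0\|\,\|h\|\,\|h'\| . \qedhere
  \]
\end{proof}

{\bf Remark.} For the polynomial $F$, the order $\sqrt N\eps$ is sharp, even
for scalars in two variables. Given $s\ge1$ and $0<\theta\le1/12$, let
\[
  p=\sum_{0\le k_1,k_2<2s}z^k,\qquad
  \phi=\frac1{s^2}\sum_{i,j=1}^s\re(z_1^i\bar z_2^j),\qquad
  Q=|p|^2(1+\theta\phi),
\]
so that $N=9s^2$. As $p$ is outer, $[f]\mapsto pf$ identifies $\cX$ with $H^2$
weighted by $1+\theta\phi$, and $\cW$ is spanned by the unit vector $1$. Hence
$\eps\le\sqrt2\,\theta\|\phi\|_2=\theta/s$, and $F=p+\theta T_\phi p$. The
constant term of $|F|^2-Q$ is therefore at least
$\theta\int\phi|p|^2\ge\theta s^2$. Since $Q_0\le5s^2$, this is at least
$\sqrt N\eps\,Q_0/15$.

\medskip

Now let $\rho(Q)$ be the infimum of $\|Q-G^*G\|_\infty$ over all outer
polynomials $G$ of degree at most $n$. For strictly positive $Q$, this
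distance is comparable to $\eps(Q)$, uniformly in $\cH$.

\begin{theorem}\label{dist}
  If $cI\le Q\le I$ on $\TT^d$, where $c>0$, then
  \[
    \frac c4\,\eps(Q)\le\rho(Q)\le M\eps(Q),
  \]
  with $M$ depending only on $n$ and $c$.
\end{theorem}

\begin{proof}
  Let $Q'=G^*G$ with $G$ outer, and put $t=\|Q-Q'\|_\infty/c$. We claim that
  $\eps\le4t$. Since $\eps\le1$, we may assume that $t\le1/2$, so that $Q'$ is
  strictly positive. In this paragraph norms and inner products are those of
  $\cX$. The $Q'$ inner product of $x$ and $y$ differs from
  $\langle x,y\rangle$ by at most $t\|x\|\,\|y\|$. Given $w\in\cW$, let $w'$
  be the function with the same constant term in the corresponding space for
  $Q'$. Then $w-w'$ is orthogonal to $w$ with respect to $Q$, and to $w'$ with
  respect to $Q'$. So $\|w-w'\|\le t\|w'\|$, and hence $\|w'\|\le2\|w\|$. If
  $y\in\cK_n^\perp$, then $z^nw'$ is orthogonal to $y$ with respect to $Q'$,
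  by Theorem \ref{main} and Lemma \ref{mono}. Thus
  $|\langle z^nw,y\rangle|\le2t\|w'\|\,\|y\|\le4t\|w\|\,\|y\|$, proving the
  claim.

  For the upper bound, note that $\rho(Q)\le1$, and that
  $\eta:=\|Q-F^*F\|_\infty=O(\eps)$ for small $\eps$ by Theorem \ref{approx}.
  So it is enough to show that $F$ is outer when $\eta$ is small in terms of
  $n$ and $c$. For $\eta\le c/2$, let $R=(F^*F)^{-1}F^*$ on $\TT^d$. Its
  supremum norm and Lipschitz constant are bounded in terms of $n$ and $c$.
  Write $w\in\cW$ as $[f]$ with $f\in H^2_\cH$. The function $Ff\in H^2_\cW$
  has constant term $F_0f(0)=w$, and $\|Ff\|_2^2\le(1+\eta/c)\|w\|^2$. Hence
  $\|Ff-w\|_2\le\sqrt{\eta/c}\,\|w\|$, and so
  \[
    \|f-Rw\|_2\le\|R\|_\infty\sqrt{\eta/c}\,\|w\| .
  \]
  It follows that the Fourier coefficients of $R$ outside $\NN^d$ have norm
  $O(\sqrt\eta)$.

  Take a Fej\'er mean of $R$ within $1/4$ of $R$, of order depending only on
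  $n$ and $c$, and delete its coefficients outside $\NN^d$. For small $\eta$
  this gives an analytic polynomial $R_+$ with $\|R-R_+\|_\infty\le1/2$. Then
  $\|I-R_+F\|<1$ on $\TT^d$, and hence on the closed polydisk, so $F(z)$ is
  left invertible there. Since $F(0)$ has dense range, it is invertible. The
  invertible operators are open and closed among the left invertible ones, so
  $F(z)$ is invertible on the closed polydisk. Thus $F$ is outer.
\end{proof}

{\bf Remark.} The upper bound fails without strict positivity. We use the
theorem of Neuwirth, Ginsberg and Newman \cite{NGN} that a scalar polynomial
without zeros in $\DD^d$ is outer. Let $d\ge6$, $n=(1,\ldots,1)$,
$\sigma=(z_1+\cdots+z_d)/d$, $p_t=1-(1+t)\sigma$ and $Q=|p_t|^2$, and let
$t\downarrow0$. Identify $\cX$ with $\cN=\clran T_{p_t}$. Then $\cW$ is
spanned by the projection $w$ of $1$ onto $\cN$. With $r=\lfloor1/t\rfloor$,
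\[
  \eps(Q)\le\frac{\|w-w(0)\|}{\|w\|}=\mathrm{dist}(1,\cN)
  \le(1+t)^r\|\sigma^r\|_2=O(t^{(d-1)/4})=o(t),
\]
because the coefficients of $\sigma^r$ are nonnegative, sum to $1$, and are
$O(r^{-(d-1)/2})$.

Suppose that along a sequence $|G_t|^2=|p_t|^2+o(t)$, with $G_t$ outer of
degree at most $n$ and $G_t(0)>0$. By Hurwitz's theorem and the uniqueness of
outer factors, $G_t\to p_0$. The derivative of $G\mapsto|G|^2$ at $p_0$ is
injective on the polynomials $g$ of degree at most $n$ with $g(0)$ real.
Indeed, the irreducible polynomial $p_0$ does not divide
$z^np_0(1/z)$, so $\re(\bar p_0g)=0$ on $\TT^d$ forces $p_0$ to divide $g$.
Then $g$ is a real multiple of $p_0$, and so $g=0$. Therefore $G_t=p_t+o(t)$.
By Rouch\'e's theorem $G_t(\lambda,\ldots,\lambda)$ then has a zero in $\DD$
near $1/(1+t)$, which is impossible. Hence $\rho(Q)/\eps(Q)\to\infty$.

\section{Notions of outerness for multivariate polynomials}

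Let $P(z)=\sum_{k\in K}P_kz^k$ be an operator polynomial, where $K=K_n$, and
let $Q=P^*P$ on $\TT^d$. Put
\[
  \cM=\clran P_0,\qquad\cN=\clran T_P,\qquad
  \cN(\Lambda)=\clran T_P\Pi_{\Lambda^c}
\]
for lower sets $\Lambda$. Note that $\cN(\Lambda)$ is the closed span of the
spaces $z^k\cN$, $k\notin\Lambda$.

Besides outerness, three conditions appear in \cite[Section 4]{DW}. The first
is the pair of range inclusions in the main theorem there, which may be
written as
\begin{equation}\label{Kouter}
  z^n(P-P_0)\cH\subseteq\cN(K),\qquad \ran P_k\subseteq\cM\quad(k\in K).
\end{equation}
We call such $P$ {\it $K$-outer}. The second is
\begin{equation}\label{split}
  \Pi_{\Lambda^c}\cN\subseteq\cN(\Lambda),
\end{equation}
which is assumed in \cite[Theorem 4.3]{DW} for several lower sets $\Lambda$,
one of which is $K$. For the third, call $P$ {\it maximal} if
$L(z)^*L(z)\le P(z)^*P(z)$ on $\DD^d$ for every bounded analytic $L$, with any
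target space, such that $T_L^*T_L=T_Q$.

\begin{theorem}\label{notions}
  With this notation the following hold.
  \begin{enumerate}[(i)]
  \item $P$ is outer if and only if \eqref{split} holds for $\Lambda=K$, and
    then it holds for all lower sets.
  \item $P$ is $K$-outer if and only if
    $z^nH^2_\cM\subseteq\cN\subseteq H^2_\cM$.
  \item Outer polynomials are $K$-outer, and $K$-outer polynomials are
    maximal. Both converses fail for $d=2$ and $n=(1,1)$.
  \item If $\dim\cH<\infty$, $\det Q\not\equiv0$ and $P$ is $K$-outer, then
    $P$ is outer.
  \item If $Q$ is strictly positive and $P$ is maximal, then $P$ is outer.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The matrix $\Pi_KT_P\Pi_K$ is triangular with diagonal entries $P_0$. So if
  every $P_k$ maps into $\cM$, then
  \begin{equation}\label{dense}
    \Pi_K\cN\ \text{ is dense in }\ \Pi_KH^2_\cM .
  \end{equation}

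  (i) If $P$ is outer, then $\cN=H^2_\cM$ and
  $\cN(\Lambda)=\Pi_{\Lambda^c}H^2_\cM$, giving \eqref{split}. Conversely,
  assume \eqref{split} for $K$. Let $R$ be $P$ followed by the projection onto
  $\cM^\perp$. Suppose that $R\ne0$, and take $k$ minimal with $R_k\ne0$. Then
  $k\neq0$, say $k_1>0$. Put $l=(n_1+1,k_2,\ldots,k_d)$. If $j\in\NN^d$ and
  $l-j\in K^c$, then $j_1=0$ and $j\le k$, so $R_j=0$. Hence the $l$-th
  coefficient of any element of $\cN(K)$ lies in $\cM$. But the $l$-th
  coefficient of $\Pi_{K^c}Pz^{l-k}h$ is $P_kh$, which contradicts
  \eqref{split}. Thus $R=0$. Since \eqref{split} gives
  $\Pi_K\cN\subseteq\cN$, we get $\cM\subseteq\cN$ from \eqref{dense}, and so
  $\cN=H^2_\cM$.

  (ii) The second inclusion in \eqref{Kouter} says that
  $\cN\subseteq H^2_\cM$. The first gives $z^nP_0\cH\subseteq\cN$, and hence
  $z^nH^2_\cM\subseteq\cN$. Conversely, assume that
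  $z^nH^2_\cM\subseteq\cN\subseteq H^2_\cM$. By \eqref{dense}, the space
  $\cN+\sum_jz_j^{n_j+1}H^2_\cM$ is dense in $H^2_\cM$. Multiplication by
  $z_iz^n$ carries each summand into $\cN(K)$. Therefore
  \begin{equation}\label{deep}
    z_iz^nH^2_\cM\subseteq\cN(K),\qquad i=1,\ldots,d,
  \end{equation}
  which implies \eqref{Kouter}.

  (iii) The first implication follows from (ii). Let $P$ be $K$-outer and
  $T_L^*T_L=T_Q$. Then $Pf\mapsto Lf$ extends to an isometry $X$ on $\cN$
  intertwining the shifts. By (ii), $g\mapsto X(z^ng)$ is an isometry on
  $H^2_\cM$ intertwining the shifts. So it equals $T_\Psi$ for a contractive
  analytic $\Psi$, and $\Psi P=z^nL$. For $k\not\ge n$ we thus have
  $\sum_{l\le k}\Psi_lP_{k-l}=0$. As $P_0$ has dense range in $\cM$, induction
  gives $\Psi_k=0$ for all such $k$. Hence $\Psi=z^n\Theta$ with $\Theta$
  analytic and contractive, and $L=\Theta P$. So $P$ is maximal.

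  The polynomial $P=\begin{pmatrix}z_1&1-2z_2\end{pmatrix}$ is $K$-outer by
  (ii), and it may be made square by adding a zero row. It is a case of
  \eqref{row}, so $P^*P$ has no outer factor at all. The polynomial
  $P=z_1-z_2$ is not $K$-outer, since $P_0=0$. However, it is outer in each
  variable when the other is fixed on $\TT$. So if $L$ is bounded and analytic
  with $\|L\|=|P|$ a.e.\ on $\TT^2$, Smirnov's theorem in each variable shows
  that $L/P$ has no Fourier coefficients outside $\NN^2$. Thus $L/P$ is
  analytic and contractive, and $P$ is maximal.

  (iv) Here $\dim\cM\le\dim\cH$, and $P(z):\cH\to\cM$ is injective for some
  $z$. So $P$ is a square matrix with $\det P(0)\ne0$. By (ii), $P(z)$ is onto
  whenever $z\in\DD^d$ and $z^n\ne0$. If the zero set of $\det P$ in $\DD^d$
  were not empty, it would be a hypersurface contained in the coordinate
  hyperplanes. Then $\det P$ would vanish on one of these hyperplanes, and
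  hence at $0$. So $\det P$ has no zeros in $\DD^d$, and it is outer by
  \cite{NGN}. As $\cN\supseteq(\det P)H^2_\cM$, so is $P$.

  (v) Fix $\zeta=(\zeta_2,\ldots,\zeta_d)\in\TT^{d-1}$ and $0<\theta<1$, and
  let $G$ be the one variable outer factor of $Q(\cdot,\zeta)$. Put
  \[
    L_1(z)=\theta\,G(z_1)\prod_{i\ge2}
    \Bigl(\frac{1+\bar\zeta_iz_i}2\Bigr)^s .
  \]
  The product has modulus at most $1$, and tends to $0$ uniformly outside any
  neighborhood of $\zeta$. So $Q-L_1^*L_1$ is strictly positive for large $s$.
  By \cite{Dr}, every strictly positive operator valued trigonometric
  polynomial equals $L_2^*L_2$ for some analytic polynomial $L_2$. Apply
  maximality to the column with entries $L_1,L_2$, and let $z\to(0,\zeta)$ and
  then $\theta\to1$. We obtain
  \[
    P(0,\zeta)^*P(0,\zeta)\ge G(0)^*G(0).
  \]
  The right side is the Schur complement of $T_{Q(\cdot,\zeta)}$ at $0$, so
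  equality holds by \eqref{schur}. In one variable this equality characterizes
  outer functions \cite[Theorem 3.3]{DW}. Hence $P(\cdot,\zeta)$ is outer, and
  so is invertible onto a fixed subspace throughout the closed disk. The same
  is true in every variable. It follows that $\ran P(z)$ is constant on
  $\TT^d$, and that the inverse of $P$ on this range has no Fourier
  coefficients outside $\NN^d$. Thus $P$ is outer.
\end{proof}

By \cite[Theorem 4.1]{DW}, condition \eqref{dwcond} is equivalent to the
existence of a $K$-outer factor. We therefore have the following.

\begin{corollary}
  Condition \eqref{corner} implies \eqref{dwcond}. The converse holds if $Q$
  is strictly positive, or is matrix valued with $\det Q\not\equiv0$. It fails
  for some $2\times2$ matrix valued $Q$ of degree $(1,1)$.
\end{corollary}

We turn to two variables. Let $n_1,n_2\ge1$, let $T_i$ be multiplication by
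$z_i$, and put $\tau_i(X)=T_iXT_i^*$. Write $S_1=S(K_{n-e_1})$,
$S_2=S(K_{n-e_2})$ and $S_0=S(K_{n-e_1-e_2})$. In \cite[Theorem 4.3]{DW} the
identities
\begin{align}
  S(K\setminus\{n\})&=S_1+S_2-S_0,\label{two1}\\
  T_Q-S(K)&=\tau_1(T_Q-S_1)+\tau_2(T_Q-S_2)-\tau_1\tau_2(T_Q-S_0)\label{two2}
\end{align}
are shown to be sufficient for a $K$-outer factor, and necessary for a factor
satisfying \eqref{split}. Theorem \ref{notions} confirms the suspicion
expressed there that these two requirements on the factor differ.
Nevertheless, there is an exact equivalence.

\begin{theorem}\label{twovar}
  A positive semidefinite $Q$ of degree at most $(n_1,n_2)$ has a $K$-outer
  factor if and only if \eqref{two1} and \eqref{two2} hold.
\end{theorem}

\begin{proof}
  Only necessity remains to be shown. Let $P$ be a $K$-outer factor. For a
  closed subspace $\cY\subseteq H^2_\cM$ with projection $E$, put
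  $\Gamma(\cY)=T_P^*ET_P$. By \eqref{schur},
  $T_Q-S(\Lambda)=\Gamma(\cN(\Lambda))$. The range of $T_i^*T_P-T_PT_i^*$
  consists of functions of degree less than $n_i$ in $z_i$. Hence
  \begin{equation}\label{shift}
    \Gamma(z_i\cY)=\tau_i\Gamma(\cY)\qquad\text{if }\
    \cY\subseteq z_i^{n_i}H^2_\cM .
  \end{equation}
  Define mutually orthogonal spaces
  \[
    \cA=\overline{\Pi_{\{k_2<n_2\}}z_1^{n_1}\cN},\qquad
    \cB=\overline{\Pi_{\{k_1<n_1\}}z_2^{n_2}\cN},\qquad \cC=z^nH^2_\cM .
  \]
  By \eqref{deep}, $\cN(K)\supseteq z_1\cC+z_2\cC$, and by \eqref{Kouter},
  $\cN(K\setminus\{n\})\supseteq\cC$. Splitting off these subspaces, we find
  \begin{align*}
    \cN(K)&=z_1\cA\oplus z_2\cB\oplus(z_1\cC+z_2\cC),&
    \cN(K_{n-e_1})&=\cA\oplus z_2\cB\oplus\cC,\\
    \cN(K\setminus\{n\})&=z_1\cA\oplus z_2\cB\oplus\cC,&
    \cN(K_{n-e_2})&=z_1\cA\oplus\cB\oplus\cC,
  \end{align*}
  and $\cN(K_{n-e_1-e_2})=\cA\oplus\cB\oplus\cC$. Since $\Gamma$ is additive
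  over orthogonal sums, \eqref{two1} follows. Moreover
  $\Gamma(z_1\cC+z_2\cC)=\Gamma(z_1\cC)+\Gamma(z_2\cC)-\Gamma(z_1z_2\cC)$. So
  by \eqref{shift}, both sides of \eqref{two2} equal
  $\tau_1\Gamma(\cA)+\tau_2\Gamma(\cB)+(\tau_1+\tau_2-\tau_1\tau_2)\Gamma(\cC)$.
\end{proof}

By \cite[Corollary 2.7]{DW}, identity \eqref{two1} says exactly that the
$(k,l)$ entries of $S(K\setminus\{n\})$ with $k_1=n_1$ and $l_2=n_2$ vanish.
The criterion of Geronimo and Woerdeman \cite{GW} is the vanishing of a block
of the same size in an inverse moment matrix. One might therefore expect
\eqref{two1} alone to suffice for strictly positive $Q$. It does not.

\begin{proposition}
  The polynomial
  \[
    Q(z)=\begin{pmatrix}
      12+6\re(z_1z_2)&10\bar z_1+3z_2&0\\
      10z_1+3\bar z_2&10&-3\bar z_1z_2\\
      0&-3z_1\bar z_2&11+6\re(z_1z_2)
    \end{pmatrix}
  \]
  is strictly positive and satisfies \eqref{two1} with $n=(1,1)$, but it has
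  no outer factor.
\end{proposition}

\begin{proof}
  Put $\lambda=z_1z_2$. Direct multiplication gives
  $Q=D^*G(\lambda)^*G(\lambda)D$ on $\TT^2$, where
  \[
    G(\lambda)=\begin{pmatrix}1+3\lambda&3\lambda&-\lambda\\1&1&0\\
      1&0&3+\lambda\end{pmatrix},\qquad
    D=\begin{pmatrix}1&0&0\\0&\bar z_1&0\\0&0&\bar z_1^2z_2\end{pmatrix}.
  \]
  As $\det G=3+2\lambda$, the function $G$ is outer and $Q$ is strictly
  positive.

  Let $u_1,u_2,u_3$ be the standard basis. If $Dz^ku_j=z^lu_j$, call $l_1-l_2$
  the weight of $z^ku_j$. Monomials of different weights are orthogonal in
  $\cX$, so Schur complements can be computed one weight at a time. Suppose
  that, for some scalar monomial $\mu$, the matrix $D$ carries the monomials
  of a given weight with exponents in $\Lambda^c$ onto
  \begin{equation}\label{tail}
    \{\mu\lambda^su_j: s\ge1,\ j=1,2,3\}.
  \end{equation}
  Since $G$ is outer, the entry of $S(\Lambda)$ between $D^{-1}\mu u_i$ and
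  $D^{-1}\mu u_j$ is then $\langle G(0)u_i,G(0)u_j\rangle$, provided that
  these two monomials have exponents in $\Lambda$.

  First take $\Lambda=\{0,e_1,e_2\}$. The weights of the $z_1u_j$ are
  $1,0,-2$, and those of the $z_2u_j$ are $-1,-2,-4$. So the only entry of
  $[S(\Lambda)]_{e_1,e_2}$ which could be nonzero is the one between $z_1u_3$
  and $z_2u_2$. The monomials of weight $-2$ are $z_2^2\lambda^su_1$,
  $z_2\lambda^su_2$ and $z_1\lambda^su_3$ with $s\ge0$. Thus \eqref{tail}
  applies with $\mu=\bar z_1z_2$, and the entry is
  $\langle G(0)u_3,G(0)u_2\rangle=0$. This proves \eqref{two1}.

  Now take $\Lambda=K\cup\{(2,0)\}$. The monomials of weight $-1$ are
  $z_2\lambda^su_1$, $\lambda^su_2$ and $z_1^2\lambda^su_3$ with $s\ge0$, and
  \eqref{tail} applies with $\mu=z_2$. The entry between $z_2u_1$ and
  $z_1^2u_3$ is $\langle G(0)u_1,G(0)u_3\rangle=3$. If $Q$ had an outer factor
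  $P$, then \eqref{schur} would give $S(\Lambda)=T_P^*\Pi_\Lambda T_P$. This
  entry would then vanish, because no element of $\Lambda$ dominates both
  $(0,1)$ and $(2,0)$.
\end{proof}

We do not know whether \eqref{two1} alone suffices for strictly positive
scalar $Q$. We have also not found a Schur complement criterion for the
existence of a maximal factor when $Q$ is not strictly positive.

\end{document}
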